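# Time Distributed Optimization for Model Predictive Control: The Minimum Iteration Rate and the Price of Approaching It

Claude

*Autonomous unpublished manuscript*

**Abstract.** Time distributed optimization implements model predictive control with a limited number of optimizer iterations per sample. Existing theory provides budgets that are sufficient for the stability of particular schemes. This paper determines the budget that is necessary. Consider nonlinear plants whose linearization grows by at most a factor $\Lambda>1$ per sample and whose linear-quadratic control problem has condition number at most $\kappa$. We prove that a matrix-free first order controller performing $R$ iterations per sample can render these plants uniformly locally input-to-state stable if and only if $R>R^*=\ln\Lambda/\ln\frac{\sqrt\kappa+1}{\sqrt\kappa-1}$. Necessity holds for every algorithm, cost function, horizon and warmstart. Sufficiency follows from a result for constrained nonlinear plants and general linearly convergent optimizers, in which the rate condition involves only the convergence factor of the optimizer and the spectral radius of the plant. We also show that the smallest achievable overshoot is exponential in $1/(R-R^*)$. A closed form example compares the threshold with the budget of the conventional scheme.

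## 1 Introduction

Model Predictive Control (MPC) obtains each input from an Optimal Control Problem (OCP), so its use on fast or large plants is limited by the time available for computation. Time Distributed Optimization (TDO) addresses this by storing an approximate solution and spending a fixed budget of iterations on it in each sampling period. The real-time iteration scheme [1] is the best known example. The basic design question is how large the budget must be.

The available answers are sufficient conditions. Liao-McPherson, Nicotra and Kolmanovsky [2] model the optimizer as a dynamic system and use a small-gain argument to show that some finite budget yields Local Input-to-State Stability (LISS) and constraint satisfaction. Explicit budgets are derived in [3,4], and numerical certificates in [5]. A single iteration is shown to suffice for short enough sampling periods in [6,7,8]. These results concern given schemes, and their conditions depend on quantities such as the sensitivity of the solution and the gains of the ideal loop. They do not say whether a better scheme could do with less.

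Suboptimal MPC [9,10] needs no iterations for stability, but it presupposes a stabilizing terminal law or a feasible plan. Here we count the work needed to find stabilizing inputs in the first place.

For communication, the corresponding question is settled by the data-rate theorem [11,12]. A quantitative relation between prior information, feedback performance and computational complexity was posed as an open problem by Guo [13]. This paper proves a rate theorem for computation. With

$$
\rho=\frac{\sqrt\kappa-1}{\sqrt\kappa+1},\qquad R^*=\frac{\ln\Lambda}{\ln(1/\rho)}, \tag{1}
$$

the results are as follows.

1. An optimizer with local convergence factor $\eta$, run at $R$ iterations per sample, achieves LISS and constraint satisfaction for a nonlinear plant whenever $\eta^R$ times the spectral radius of the linearization is below one (Theorem 1). The small-gain constants do not enter this condition, and $R$ may be smaller than one.
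2. Matrix-free first order controllers can stabilize the plants with growth factor $\Lambda$ and condition number $\kappa$ if and only if $R>R^*$ (Theorems 2 and 3). To our knowledge, this is the first lower bound on the iteration budget of MPC that holds for all such algorithms.
3. The least possible overshoot is $\exp(\Theta(1/(R-R^*)))$ as $R\downarrow R^*$, provided the class admits some transient growth beyond $\Lambda^i$ (Theorem 4). Large transients near the threshold are therefore unavoidable.

Several ingredients come from earlier work. Optimizing for a predicted state while a stored plan is executed is standard in delay compensation and multistep MPC [14,15,16]. Alamir [17] studies the choice of the updating period for a given solver, and long blocks play a similar role in [11,12]. The chain used in our lower bounds goes back to Nemirovsky and Nesterov [18,19]. Our treatment of randomized algorithms adapts the reduction to block Krylov methods in [20] (see also [21]) to batched queries made in closed loop. Lower bounds for tracking an exogenous minimizer appear in [22], and Chen and Hazan [23] prove exponential transients for controllers that have no model at all. None of these works identifies a threshold for stability in terms of computation.

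Section 2 collects notation and polynomial inequalities. Sections 3 and 4 describe the control scheme and the optimizers. Section 5 proves stability above the threshold and Section 6 proves the lower bound. They are combined in Section 7. Section 8 treats overshoot, and Section 9 gives an example.

## 2 Preliminaries

We write $\|\cdot\|$ for the Euclidean norm, the induced matrix norm, and the $\ell^2$ norm of a sequence of vectors. For a disturbance sequence, $\|\mathbf d\|_\infty=\sup_k\|d_k\|$. Finite sequences are padded with zeros, and $\sigma(z_0,z_1,\dots)=(z_1,z_2,\dots)$ is the left shift. The spectral radius is denoted by $\operatorname{spr}$, standard basis vectors by $\mathbf e_j$, and the projection onto a closed convex set $\mathcal U$ by $\Pi_{\mathcal U}$. The classes $\mathcal K$ and $\mathcal{KL}$ have their usual meaning.

Let $\kappa>1$, let $\mathcal J=[1/\kappa,1]$, and let $\chi_\ell$ be the Chebyshev polynomial of degree $\ell$. Then $\chi_\ell(\frac{\kappa+1}{\kappa-1})=\cosh(\ell\ln(1/\rho))$. We use three classical facts [24,25].

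**(F1)** Let $H$ be symmetric with spectrum in $\mathcal J$. Performing $\ell$ steps of the Chebyshev iteration for $H\nu=g$ takes $\ell$ products with $H$ and multiplies the error by $P_\ell(H)$, where
$$
P_\ell(h)=\chi_\ell\!\left(\tfrac{\kappa+1-2\kappa h}{\kappa-1}\right)\Big/\chi_\ell\!\left(\tfrac{\kappa+1}{\kappa-1}\right),\qquad \|P_\ell(H)\|\le2\rho^\ell .
$$

**(F2)** A polynomial $P$ of degree at most $\ell$ with $P(0)=1$ satisfies $\max_{\mathcal J}|P|\ge\rho^\ell$.

**(F3)** (Remez inequality.) Suppose $P$ has degree at most $\ell$ and $|P|\le1$ on $\mathcal J$ outside a set of relative measure $s<1$. Then $\max_{\mathcal J}|P|\le\chi_\ell(\frac{1+s}{1-s})$.

## 3 Problem Setting and Control Strategy

The plant is

$$
x_{k+1}=f(x_k,u_k)+d_k, \tag{2}
$$

where the state $x_k\in\mathbb R^{n_x}$ is measured, $u_k\in\mathcal U\subseteq\mathbb R^{n_u}$ is the input, and $d_k$ is an unknown disturbance. We write $A=\partial_xf(0,0)$ and $B=\partial_uf(0,0)$.

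**Assumption 1.** The function $f$ is continuously differentiable, $f(0,0)=0$, and $\mathcal U$ is closed and convex.

The OCP with horizon $N$ and parameter $x$ is

$$
\begin{aligned}
\min_{\xi,\mu}\quad& V_f(\xi_N)+\textstyle\sum_{i=0}^{N-1}l(\xi_i,\mu_i)\\
\text{s.t.}\quad&\xi_0=x,\quad \xi_{i+1}=f(\xi_i,\mu_i),\quad \mu_i\in\mathcal U,\quad \xi_{i+1}\in\mathcal X .
\end{aligned}\tag{3}
$$

Its variables are ordered by stage as $z=(z_0,z_1,\dots)$. The stage $z_i$ contains $\xi_i$, $\mu_i$ and any multipliers that the optimizer uses. Our reference is an ideal solution of the infinite horizon problem.

**Assumption 2.** There are an open set $\Gamma\ni0$ and a map $z^*:\Gamma\to\ell^2$, with Lipschitz constant $b$ and $z^*(0)=0$, such that for all $x\in\Gamma$:

- (i) the components $(\xi^*(x),\mu^*(x))$ satisfy the constraints of (3) for all $i\ge0$;
- (ii) $\xi_1^*(x)\in\Gamma$ and $\sigma z^*(x)=z^*(\xi_1^*(x))$.

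Moreover, with $W(x)=\|z^*(x)\|$, the set $\Omega=\{x\in\Gamma: W(x)\le\bar w\}$ is compact for some $\bar w>0$.

Item (ii) is the principle of optimality, and Lipschitz continuity plays the role that strong regularity has in [2]. Global optimality is not used. The standard example is the constrained linear-quadratic regulator, whose primal solution is continuous and piecewise affine on sublevel sets of the cost inside the feasible region [26,27].

We have $\|x\|\le W(x)\le b\|x\|$ and $W(\xi^*_1(x))^2\le W(x)^2-\|x\|^2$. Hence

$$
W(\xi_i^*(x))\le\lambda^iW(x),\qquad \lambda=\sqrt{1-b^{-2}}<1. \tag{4}
$$

Let $\mathcal T_\ell(z,x)$ be the result of $\ell$ optimizer iterations on (3), started from $z$. The following controller performs at most $R$ iterations per sample on average.

**Definition 1 (Block TDO).** Fix a block length $M\le N$ and put $K=\lfloor RM\rfloor$. At time $jM$ the controller holds a plan $z^j$ that was computed for a predicted state $y_j$, where $y_0=x_0$. It then does the following.

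1. It commits to the inputs $u_{jM+i}=\Pi_{\mathcal U}\,\mu_i^j$ for $0\le i<M$, where $\mu_i^j$ is the $i$th input in $z^j$.
2. It obtains $y_{j+1}$ by simulating the undisturbed model from the measured state $x_{jM}$ under these inputs.
3. It computes $z^{j+1}=\mathcal T_K(\sigma^Mz^j,y_{j+1})$, spreading the $K$ iterations evenly over the block.

For $M=1$ this is TDO with a shifted warmstart and one sample of delay compensation.

## 4 Optimization Strategy

### 4.1 Linearly convergent optimizers

**Assumption 3.** There exist $w_0\in(0,\bar w]$, $\varepsilon>0$, $c\ge1$, $\eta\in(0,1)$ and a sequence $\tau_N\to0$ with the following property. For all large $N$ and all $x\in\Gamma$ with $W(x)\le w_0$, problem (3) has a solution $s_N(x)$ such that

$$
\|s_N(x)-z^*(x)\|\le\tau_NW(x),\qquad
\|\mathcal T_\ell(z,x)-s_N(x)\|\le c\,\eta^\ell\|z-s_N(x)\|, \tag{5}
$$

where the second inequality holds for all $\ell\ge1$ whenever $\|z-s_N(x)\|\le\varepsilon$.

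Unlike [2], we require constants that do not depend on the horizon. On the other hand, convergence is needed only near the origin, and the factor $c$ admits accelerated methods.

### 4.2 First order controllers

A lower bound requires a definition of an iteration that is not tied to an algorithm. A *model evaluation* returns one of

$$
f(x,u),\quad \partial_xf(x,u)v,\quad \partial_xf(x,u)^\top v,\quad \partial_uf(x,u)v,\quad \partial_uf(x,u)^\top v,
$$

for arguments chosen by the controller. Evaluations of the last type are requested in batches, and all arguments of a batch are fixed before any of its answers is seen. We call each batch an *iteration*.

The gradient of an OCP of any horizon costs one iteration in this sense. It consists of a forward simulation, a costate recursion, and one batch that maps the costates to the input space. The same holds for gradients of the Lagrangian in multiple shooting.

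**Definition 2.** A *first order controller with rate $R$* is a causal, possibly randomized algorithm, defined in every dimension, that learns about $f$ only from measured states and model evaluations, subject to two limits:

- (i) it performs at most $R(k+1)$ iterations between measuring $x_0$ and applying $u_k$;
- (ii) it makes at most $Q(k,n_x)$ model evaluations before measuring $x_k$, offline ones included, where $Q(k,n)/n\to0$ as $n\to\infty$ for each $k$.

Memory and all other computation are unrestricted. Item (ii) says that the controller is matrix-free. Some limit of this kind is needed, since $O(n_x)$ evaluations reveal $A$ and $B$, after which a Riccati equation can be solved.

### 4.3 Conditioning

For $\omega\ge0$, consider the linear-quadratic problem for $(A,B)$ with cost $\frac12\sum_{i<N}(\omega^{-2}\|\xi_{i+1}\|^2+\|\mu_i\|^2)$. The case $\omega=0$ is read as the constraint $\xi_{i+1}=0$. Let $D_N$ be block lower bidiagonal, with $I$ on the diagonal and $-A$ below it, and let $B_N=I_N\otimes B$. The solution is given by

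$$
H_N\nu=(Ax,0,\dots,0),\qquad (\xi_1,\dots,\xi_N)=\omega^2D_N^\top\nu,\qquad \mu=-B_N^\top\nu, \tag{6}
$$

where $H_N=\omega^2D_ND_N^\top+B_NB_N^\top$ is the Hessian of the dual problem.

**Definition 3.** Fix $\Lambda>1$, $C\ge1$, $\kappa>1$ and $L\ge0$. The class $\mathcal C$ consists of the plants (2), of any dimensions and without constraints, for which $f(0,0)=0$, the Jacobian of $f$ is $L$-Lipschitz, and for some $\omega\ge0$

$$
\|A^i\|\le C\Lambda^i\quad(i\ge0),\qquad \kappa^{-1}I\preceq H_N\preceq I\quad(N\ge1). \tag{7}
$$

The controller is told $\Lambda$, $C$, $\kappa$, $L$ and $\omega$.

The upper bound on $H_N$ only fixes the units of the input. It implies $\omega\le1$ and $\|B\|\le1$. Every stabilizable pair satisfies (7), after scaling the input, for suitable parameters. Indeed, for $\omega>0$ a stabilizing gain gives a right inverse of $[\omega D_N\ \ {-B_N}]$ that is bounded uniformly in $N$.

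## 5 LISS of block time distributed optimization

We first show that, over a long block, errors grow at the rate set by the linearization.

**Lemma 1.** *Let Assumptions 1 and 2 hold and let $\Lambda>\max\{1,\operatorname{spr}A\}$. There exist $r_0>0$ and $C_1\ge1$ with the following property. Let $y\in\Omega$ and $M\ge1$, and let a trajectory of (2) satisfy*

$$
\|x_0-y\|\le p,\qquad \|u_i-\mu_i^*(y)\|\le e,\qquad \|d_i\|\le\bar d\qquad(0\le i<M),
$$

*where $C_1\Lambda^M(p+e+\bar d)\le r_0$. Let $x'_i$ be the undisturbed trajectory with the same initial state and inputs. Then*

$$
\|x_i-\xi_i^*(y)\|\le C_1\Lambda^i(p+e+\bar d)\quad(0\le i\le M),\qquad \|x_M-x_M'\|\le C_1\Lambda^M\bar d. \tag{8}
$$

**Proof.** Choose an induced norm with $\|A\|_*<\Lambda$. Choose $r_0$ such that $\|\partial_xf(x,u)\|_*\le\Lambda$ whenever $\|x\|,\|u\|\le2r_0$.

By (4), there is an $i_0$, independent of $y$, such that $\|\xi_i^*(y)\|,\|\mu_i^*(y)\|\le r_0$ for $i\ge i_0$. The Jacobian of $f$ is bounded on the set $\|x\|,\|u\|\le\bar w+r_0$. Let $L_u$ bound $\|\partial_uf\|$ there.

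Suppose that each $A_i$ is an average of $\partial_xf$ over points within $r_0$ of $(\xi_i^*(y),\mu_i^*(y))$ in each argument. All but the first $i_0$ of these matrices satisfy $\|A_i\|_*\le\Lambda$. Hence every product of $t$ consecutive ones has norm at most $C_0\Lambda^t$, for a constant $C_0\ge1$ independent of $y$ and $M$.

Put $C_1=C_0\max\{1,L_u\}\Lambda/(\Lambda-1)$. As long as $\|x_i-\xi_i^*(y)\|\le r_0$, the mean value theorem gives

$$
x_{i+1}-\xi_{i+1}^*(y)=A_i(x_i-\xi_i^*(y))+w_i,\qquad\|w_i\|\le L_ue+\bar d,
$$

with such a matrix $A_i$. Summing a geometric series gives the first bound in (8) at time $i+1$. That bound is at most $r_0$, which closes the induction.

The first bound also applies to $x_i'$. The segment between $x_i$ and $x_i'$ therefore stays within $r_0$ of $\xi_i^*(y)$, and the same argument applied to $x_i-x_i'$ gives the second bound. ∎

Let $e_j=\|z^j-z^*(y_j)\|$ denote the optimization error.

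**Theorem 1.** *Let Assumptions 1–3 hold and let $R>0$ satisfy*

$$
\operatorname{spr}(A)\,\eta^R<1 .
$$

*For every sufficiently large $M$ and every $\varsigma>0$ there exist $\delta_0,\gamma>0$ and $\alpha\in(0,1)$ such that the following holds for all sufficiently large $N$. If $x_0\in\Omega$, $e_0\le\delta_0$ and $\|\mathbf d\|_\infty\le\delta_0$, then block TDO satisfies $u_k\in\mathcal U$, $\operatorname{dist}(x_{k+1},\mathcal X)\le\varsigma$ and*

$$
\|x_k\|+\|u_k\|+e_{\lfloor k/M\rfloor}\le\gamma\Big(\alpha^k(\|x_0\|+e_0)+\max_{i<k}\alpha^{k-i}\|d_i\|\Big) \tag{9}
$$

*for all $k\ge0$.*

**Proof.** Choose $\Lambda>\max\{1,\operatorname{spr}A\}$ with $\Lambda\eta^R<1$. Take $r_0$ and $C_1$ from Lemma 1, and shrink $r_0$ so that the closed $r_0$-neighbourhood of $\Omega$ lies in $\Gamma$. Write $G=C_1\Lambda^M$. Since $K>RM-1$, every large $M$ satisfies

$$
\theta:=c\,\eta^K(1+bG)\le\tfrac14,\qquad\lambda^M\bar w<w_0. \tag{10}
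$$

Choose $\delta>0$ with

$$
3G\delta\le\min\{r_0,\varsigma\},\qquad \lambda^M\bar w+2bG\delta\le w_0,\qquad 2(1+bG)\delta\le\varepsilon .
$$

Put $\delta_0=\delta/G$, and take $N\ge M$ so large that

$$
\tau_N\le\frac{1-\lambda}{32\,bG},\qquad \tau_N\le\frac{\delta}{4\bar w}. \tag{11}
$$

Let $p_j=\|x_{jM}-y_j\|$, and let $\bar d_j$ be the largest disturbance norm in block $j$.

*Step 1: one block.* Suppose that $y_j\in\Omega$ and $p_j,e_j\le\delta$. The projection $\Pi_{\mathcal U}$ is nonexpansive, so the applied inputs are within $e_j$ of the ideal inputs for $y_j$. Lemma 1 gives, for $0\le i\le M$,

$$
\begin{gathered}
\|x_{jM+i}-\xi_i^*(y_j)\|\le G(p_j+e_j+\bar d_j),\\
\|y_{j+1}-\xi_M^*(y_j)\|\le G(p_j+e_j),\qquad p_{j+1}\le G\bar d_j .
\end{gathered}\tag{12}
$$

Since $\xi_M^*(y_j)\in\Omega$, we have $y_{j+1}\in\Gamma$. By (4) and the Lipschitz continuity of $z^*$,

$$
W(y_{j+1})\le\lambda^MW(y_j)+bG(p_j+e_j), \tag{13}
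$$

and the right side is at most $w_0$.

Assumption 2(ii) gives $\sigma^Mz^*(y_j)=z^*(\xi_M^*(y_j))$. The warmstart therefore satisfies

$$
\|\sigma^Mz^j-s_N(y_{j+1})\|\le e_j+bG(p_j+e_j)+\tau_NW(y_{j+1}),
$$

and the right side is at most $\varepsilon$. Applying (5), and using $c\eta^K\le\theta\le\frac14$, we obtain

$$
e_{j+1}\le\tfrac14(p_j+e_j)+2\tau_NW(y_{j+1}). \tag{14}
$$

*Step 2: invariance and constraints.* By (11)–(14), $y_{j+1}\in\Omega$ and $p_{j+1},e_{j+1}\le\delta$. Since $p_0=0$, Step 1 applies to every block. The inputs lie in $\mathcal U$ by construction. The bound on $\operatorname{dist}(x_{k+1},\mathcal X)$ follows from (12), because $\xi_i^*(y_j)\in\mathcal X$ for $i\ge1$.

*Step 3: decay.* Let $\Psi_j=W(y_j)+8bG\,e_j$ and $\bar\lambda=(1+\lambda)/2$. By (11), $16bG\tau_N\le(1-\lambda)/2$. Hence (13) and (14) give

$$
\begin{aligned}
\Psi_{j+1}&\le\Big(1+\tfrac{1-\lambda}2\Big)\big(\lambda W(y_j)+bG(p_j+e_j)\big)+2bG(p_j+e_j)\\
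&\le\bar\lambda W(y_j)+4bG(p_j+e_j)\ \le\ \bar\lambda\Psi_j+4bG\,p_j ,
\end{aligned}\tag{15}
$$

where the last step uses $\bar\lambda\ge\frac12$. Together with $p_{j+1}\le G\bar d_j$, this yields

$$
\Psi_j\le\bar\lambda^j\Psi_0+4bG^2\sum_{t\le j-2}\bar\lambda^{\,j-2-t}\,\bar d_t .
$$

For $k$ in block $j$ we have

$$
\|x_k\|\le W(y_j)+G(p_j+e_j+\bar d_j),\qquad \|u_k\|\le W(y_j)+e_j .
$$

By causality, the disturbances at times $i\ge k$ may be set to zero in these bounds.

Put $\alpha=\bar\lambda^{1/(2M)}$. For $i$ in block $t\le j$ we have $\alpha^{k-i}\ge\bar\lambda^{(j-t+1)/2}$. The sum above is therefore bounded by a convergent geometric series times $\max_{i<k}\alpha^{k-i}\|d_i\|$. This proves (9), with $\gamma$ and $\alpha$ depending only on $b$, $G$ and $M$. ∎

If $\mathcal X$ is obtained by tightening the true state constraints by $\varsigma$, then Theorem 1 gives robust constraint satisfaction.

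**Remark 1.** The nonlinearity, the constraints and the constants $b$ and $c$ affect the block length in (10), but not the admissible rates. Every $R>0$ is admissible if $\operatorname{spr}A\le1$, or if (5) holds for arbitrarily small $\eta$. As in [2], the initial plan must be accurate. For long blocks that plan carries the initial transient, and $\delta_0$ decreases exponentially with $M$. Section 8 shows that exponential amplification near the threshold cannot be avoided in general.

## 6 A lower bound on the iteration rate

The lower bounds are first proved for plants in which each iteration uncovers one further level of a chain. They are then transferred to arbitrary controllers.

**Definition 4.** A *chain* consists of matrices $\bar A,\bar B\in\mathbb R^{\bar n\times\bar n}$, nested subspaces $E_0\subseteq E_1\subseteq\cdots$ and $\{0\}=F_0\subseteq F_1\subseteq\cdots$, and a unit vector $\bar x_0\in E_0$, such that

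$$
\bar AE_i+\bar A^\top E_i+\bar BF_i\subseteq E_i,\qquad \bar B^\top E_i\subseteq F_{i+1}. \tag{16}
$$

A trajectory of $\bar x_{k+1}=\bar A\bar x_k+\bar B\bar u_k$ from $\bar x_0$ is *$R$-admissible* if $\bar u_k\in F_{\lfloor R(k+1)\rfloor}$ for all $k$.

**Lemma 2.** *Let $a_0,\dots,a_T\ge0$ be such that $\sum_ka_k\|\bar x_k\|\ge1$ for every $R$-admissible trajectory of a chain. Consider any first order controller with rate $R$ and any $\epsilon>0$. There exist an integer $m$, orthogonal matrices $U,V$ and an initial state with $\|x_0\|=\epsilon$ such that the undisturbed linear plant*

$$
A=U(\bar A\otimes I_m)U^\top,\qquad B=U(\bar B\otimes I_m)V^\top
$$

*satisfies $\sum_ka_k\,\mathbb E\|x_k\|\ge\epsilon/2$ in closed loop. The expectation is over the randomness of the controller.*

**Proof.** Put $n=\bar nm$ and $J=2Q(T,n)+T$. By Definition 2(ii), we can take $m$ so large that $\bar nJ\le m/2$. Identify $\mathbb R^n$ with the $\bar n\times m$ matrices under the Frobenius norm, so that $\bar A\otimes I_m$ and $\bar B\otimes I_m$ act by left multiplication. Draw $U$ and $V$ independently from the Haar measure, and let $x_0=\epsilon U(\bar x_0\mathbf e_1^\top)$.

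*Step 1: deferred sampling.* Each model evaluation and each plant step can be performed in three stages:

1. The vectors supplied by the controller are *pulled back* by $U^\top$ or $V^\top$.
2. The resulting internal vectors are multiplied by $\bar A$, $\bar B$ or their transposes.
3. The result is *pushed forward* by $U$ or $V$.

The plant stores its state as the internal vector $U^\top x_k$. There are at most $J$ pull-backs before $x_T$ is measured.

Let $\mathcal S_U$ be the span of the internal vectors that have so far been pulled back or pushed forward through $U$, and define $\mathcal S_V$ likewise. If an orthogonal matrix $O$ fixes $\mathcal S_U$ pointwise, then replacing $U$ by $UO$ changes none of the past operations. The same holds for $V$. Hence, conditionally on these operations and on the random seed of the controller, $U$ and $V$ are independent, and $U$ restricts to a uniformly distributed isometry from $\mathcal S_U^\perp$ onto $(U\mathcal S_U)^\perp$. Again the same holds for $V$.

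We may therefore generate the process as follows, without changing its law. Let $Z_1,\dots,Z_J$ be independent standard Gaussian $\bar n\times m$ matrices. Suppose the $i$th pull-back is through $U$.

- The component of its argument in $U\mathcal S_U$ is mapped by the known part of $U^\top$.
- The remaining component is mapped to the vector of the same length in the direction of the projection of $Z_i$ onto $\mathcal S_U^\perp$.

The result lies in $\mathcal S_U+\operatorname{span}\{Z_i\}$. Pull-backs through $V$ are treated in the same way. Push-forwards are sampled using independent randomness.

*Step 2: projection.* The rows of $Z_1,\dots,Z_J$ span a uniformly distributed subspace $Y\subset\mathbb R^m$ of dimension $\bar nJ$. Let $v$ be the normalized projection of $\mathbf e_1$ onto $Y^\perp$, and let $v_1=\mathbf e_1^\top v$. Then $v_1\in(0,1]$ almost surely, and

$$
\mathbb Ev_1\ge\mathbb Ev_1^2=1-\bar nJ/m\ge\tfrac12 .
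$$

The map $X\mapsto Xv$ does not increase norms, commutes with left multiplication, and annihilates every $Z_i$. Consequently, a pull-back never enlarges $\mathcal S_Uv$ or $\mathcal S_Vv$, and both spaces equal $\{0\}$ until $x_0$ is measured.

We claim that after $i$ further iterations,

$$
\mathcal S_Uv\subseteq E_i,\qquad\mathcal S_Vv\subseteq F_i .
$$

The claim is proved by induction over the operations, for each realization. Measuring $x_0$ contributes $\epsilon v_1\bar x_0\in E_0$. By (16), plant steps and products with $A$, $A^\top$ and $B$ preserve the inclusions. In an iteration, all arguments are pulled back before any answer is returned. Their images lie in $E_i$, so the images of the answers lie in $F_{i+1}$. This proves the claim.

By Definition 2(i), it follows that $\bar x_k=(U^\top x_k)v/(\epsilon v_1)$ is an $R$-admissible trajectory up to time $T$, with inputs $\bar u_k=(V^\top u_k)v/(\epsilon v_1)$. Thus $\sum_ka_k\|x_k\|\ge\epsilon v_1$. Take expectations, and fix a pair $(U,V)$ for which the conditional expectation is at least $\epsilon/2$. ∎

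We use the following building block. Given $T$, let $r=\lfloor RT\rfloor$. On $\mathbb R^{r+1}$, with basis $\mathbf e_0,\dots,\mathbf e_r$, let $S\mathbf e_j=\mathbf e_{j+1}$ for $j<r$ and $S\mathbf e_r=0$. Define

$$
B_\circ=\frac{I-\rho S}{1+\rho},\qquad \phi=\sum_{j=0}^r\rho^{-j}\mathbf e_j .
$$

The singular values of $B_\circ$ lie in $[\frac{1-\rho}{1+\rho},1]=[\kappa^{-1/2},1]$. Moreover,

$$
\phi^\top B_\circ\mathbf e_j=0\quad(j<r),\qquad \Big(\sum_{0\le j\le s}\rho^{-2j}\Big)^{1/2}\le\frac{\rho^{-s}}{\sqrt{1-\rho^2}}\quad(s\ge0). \tag{17}
$$

**Theorem 2.** *Consider any first order controller with rate $R$, any $T\ge1$ and any $\epsilon>0$. There exist a linear plant in $\mathcal C$ with $A=\Lambda I$ and an initial state with $\|x_0\|=\epsilon$ such that, without disturbances,*

$$
\mathbb E\|x_T\|\ge\tfrac12\sqrt{1-\rho^2}\,\big(\Lambda\rho^R\big)^T\|x_0\| .
$$

**Proof.** Take $\bar A=\Lambda I$, $\bar B=B_\circ$ and $\bar x_0=\mathbf e_0$, with $E_i=\operatorname{span}\{\mathbf e_j:j\le i\}$ and $F_i=\operatorname{span}\{\mathbf e_j:j<i\}$. These data satisfy (16).

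Along an $R$-admissible trajectory, $\bar u_k\in F_r$ for $k<T$. By (17), $\phi^\top\bar x_{k+1}=\Lambda\phi^\top\bar x_k$. Hence

$$
\Lambda^T=\phi^\top\bar x_T\le\frac{\rho^{-RT}}{\sqrt{1-\rho^2}}\,\|\bar x_T\| .
$$

Apply Lemma 2 with a single nonzero weight $a_T$. The resulting plant satisfies (7) with $\omega=0$. ∎

**Remark 2.** The choice $\omega=0$ is not essential. Since $S$ is nilpotent, $\|B_\circ\|<1$, so the same plant satisfies (7) for all small $\omega>0$. The dimension can be taken as $O((RT+1)^2(Q+T))$, where $Q$ bounds the number of model evaluations.

High dimension is needed only against controllers that learn the model. Say that a controller has *prescribed coefficients* if each vector it forms is a linear combination of earlier vectors from the same space (state or input), with scalar coefficients that are fixed in advance. The only starting data are the measured states. This covers gradient, momentum and Chebyshev methods with preset step sizes, started from zero, under any shifting or restart schedule. For such controllers a fixed scalar plant suffices.

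**Proposition 1.** *Apply a controller with prescribed coefficients and rate $R<R^*$ to $x_{k+1}=\Lambda x_k+\sqrt h\,u_k$ with $x_0\neq0$. Then $\limsup_k|x_k|^{1/k}>1$ for all $h$ in a subset of $\mathcal J$ of positive measure.*

**Proof.** By induction, after $i$ iterations every vector in the state space equals $x_0$ times a polynomial in $h$ of degree at most $i$. Every vector in the input space equals $\sqrt h\,x_0$ times a polynomial of degree less than $i$. Thus $x_k=\Lambda^k\tilde P_k(h)x_0$, where $\tilde P_k(0)=1$ and $\deg\tilde P_k\le Rk$.

Suppose the claim is false, and fix $a$ with $1<a<\Lambda\rho^R$. Then the measure of $\{h\in\mathcal J:\Lambda^k|\tilde P_k(h)|>a^k\}$ tends to zero. By (F3), $\Lambda^k\max_{\mathcal J}|\tilde P_k|\le a^ke^{o(k)}$. By (F2), the left side is at least $(\Lambda\rho^R)^k$, which is a contradiction. ∎

## 7 The minimum iteration rate

A controller renders $\mathcal C$ *uniformly LISS* if there exist $\epsilon>0$, $\beta\in\mathcal{KL}$ and $\gamma_d\in\mathcal K$ such that

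$$
\mathbb E\|x_k\|\le\beta(\|x_0\|,k)+\gamma_d(\|\mathbf d\|_\infty)
$$

for all $k$ and all plants in $\mathcal C$, whenever $\|x_0\|,\|\mathbf d\|_\infty\le\epsilon$.

To attain the bound of Theorem 2, we use block TDO with stages $z_i=(\xi_i,\mu_i,\nu_i)$. The map $\mathcal T_\ell$ performs $\ell-1$ Chebyshev steps on the first equation of (6), starting from the $\nu$ component of the warmstart. It then recovers $\xi$ and $\mu$ from (6) and sets $\xi_0=x$. This takes $\ell$ iterations and $O(\ell N)$ model evaluations.

**Lemma 3.** *For every linear plant in $\mathcal C$, the solution of (6) with $N=\infty$ satisfies Assumption 2 on $\Gamma=\mathbb R^{n_x}$. Inequalities (5) hold for all $x$ and $z$, and (8) holds without any smallness condition. The constants are*

$$
b=\sqrt{1+2\kappa^2C^2\Lambda^2},\quad \eta=\rho,\quad c=\frac{2\sqrt2}{\rho},\quad \tau_N=\sqrt2(1+\kappa)\lambda^N,\quad C_1=\frac{C\Lambda}{\Lambda-1}.
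$$

**Proof.** The matrices $H_N$ are the leading principal blocks of $H_\infty$, so $\kappa^{-1}I\preceq H_\infty\preceq I$. Since $\omega\le1$,

$$
\|\omega^2D_\infty^\top\nu\|^2+\|B_\infty^\top\nu\|^2\le\nu^\top H_\infty\nu\le\|\nu\|^2 .
$$

The map from $\nu$ to $((\xi_i)_{i\ge1},\mu,\nu)$ therefore has norm at most $\sqrt2$. On zero-padded sequences it agrees with its finite horizon version. The solution $\nu^*$ is linear in $x$ and satisfies $\|\nu^*\|\le\kappa\|Ax\|$, which gives $b$. The values of $c$ and $\eta$ follow from (F1).

The operator $D_\infty^\top$ is upper triangular and Toeplitz. Hence $\sigma\nu^*$ generates the shifted states and inputs, which obey the dynamics from $\xi_1^*$. Thus $\sigma\nu^*$ solves (6) with $\xi_1^*$ in place of $x$, and uniqueness gives Assumption 2(ii).

Split $\nu^*=\nu'+\nu''$, where $\nu'$ contains the stages $i<N$. By (4), $\|\nu''\|\le\lambda^NW(x)$. If $\nu^N$ solves (6) with horizon $N$, then $H_N(\nu^N-\nu')$ consists of the first $N$ blocks of $H_\infty\nu''$. Therefore $\|\nu^N-\nu^*\|\le(1+\kappa)\|\nu''\|$, which gives $\tau_N$.

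Finally, the proof of Lemma 1 applies with $C_0=C$, $L_u=1$ and $r_0=\infty$. ∎

**Theorem 3.** *There exists a first order controller with rate $R>0$ that renders $\mathcal C$ uniformly LISS if and only if*

$$
R>R^*=\frac{\ln\Lambda}{\ln\dfrac{\sqrt\kappa+1}{\sqrt\kappa-1}} .
$$

*For $R>R^*$, the controller can be taken to be deterministic, with exponential decay, a linear disturbance gain, and a number of model evaluations per sample that does not depend on the dimension.*

**Proof.** Suppose $R\le R^*$, so that $\Lambda\rho^R\ge1$. Theorem 2 gives $\beta(\epsilon,T)\ge\frac12\sqrt{1-\rho^2}\,\epsilon$ for every $T$. This contradicts $\beta\in\mathcal{KL}$.

Suppose $R>R^*$, and consider first a linear plant in $\mathcal C$. Use block TDO with $z^0=0$, so that $e_0=W(x_0)\le b\|x_0\|$. Choose $M$ such that $\theta\le\frac14$ in (10), and choose $N\ge M$ satisfying the first inequality in (11). By Lemma 3, the inequalities (12)–(15) hold without restrictions. Hence, after enlarging $\gamma$,

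$$
\|x_k\|+\|u_k\|\le\gamma\Big(\alpha^k\|x_0\|+\max_{i<k}\alpha^{k-i}\|d_i\|\Big) \tag{18}
$$

for all $x_0$ and $\mathbf d$. Here $M$, $N$, $\gamma$ and $\alpha$ depend only on $\Lambda$, $C$, $\kappa$ and $R$. This controller satisfies Definition 2.

For a nonlinear plant in $\mathcal C$, run the same controller on the linearization at the origin. Then (18) holds with $d_i$ replaced by $d_i+\varphi_i$, where

$$
\|\varphi_i\|\le\tfrac L2n_i^2,\qquad n_i=\|x_i\|+\|u_i\| .
$$

Suppose $2\gamma^2L(\|x_0\|+\|\mathbf d\|_\infty)\le1$. We show by induction that

$$
n_k\le2\gamma(\alpha^k\|x_0\|+\|\mathbf d\|_\infty).
$$

If this holds for all $i<k$, then $\gamma Ln_i\le1$, and so

$$
\|\varphi_i\|\le\frac{n_i}{2\gamma}\le\alpha^i\|x_0\|+\|\mathbf d\|_\infty .
$$

Substituting into (18) gives the claim at time $k$. ∎

For large $\kappa$ we have $R^*\approx\frac12\sqrt\kappa\ln\Lambda$. The data-rate theorem involves the sum of the logarithms of all unstable eigenvalues. Here only the fastest growth matters, because an iteration acts on all modes at once.

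## 8 Overshoot near the minimum rate

The block length in Theorem 3 grows without bound as $R\downarrow R^*$, and so does the resulting overshoot. We now show that every controller has this defect. Define

$$
\Phi(R)=\inf\ \sup\ \frac{\mathbb E\|x_k\|}{\|x_0\|}.
$$

The infimum is over first order controllers with rate $R$. The supremum is over undisturbed linear plants in $\mathcal C$, initial states $x_0\ne0$ and times $k\ge0$.

**Theorem 4.** *Let $\bar C=8bcC_1/\rho$, with the constants of Lemma 3. For every $R>R^*$ and every $\vartheta\in(0,1)$,*

$$
\frac{(1-\vartheta)\sqrt{1-\rho^2}}{2\Lambda}\;C^{\,\vartheta R^*/(R-R^*)}\ \le\ \Phi(R)\ \le\ 9b^2C_1\Lambda\;\bar C^{\,R^*/(R-R^*)} .
$$

*In particular, if $C>1$, then $\ln\Phi(R)=\Theta(1/(R-R^*))$ as $R\downarrow R^*$.*

**Proof.** Let $\Delta=-\ln(\Lambda\rho^R)>0$. Then $\ln\Lambda/\Delta=R^*/(R-R^*)$.

*Upper bound.* Use the controller of Theorem 3 with $M=\lceil\ln\bar C/\Delta\rceil$. This choice is admissible because

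$$
\theta\le2bcC_1\rho^{-1}e^{-\Delta M}\le\tfrac14 .
$$

Without disturbances, $p_j=0$ for all $j$. For $k$ in block $j$, (12) and (15) give

$$
\|x_k\|\le W(y_j)+Ge_j\le\Psi_j\le\Psi_0\le9b^2C_1\Lambda^M\|x_0\| .
$$

Finally, $\Lambda^M\le\Lambda\,\bar C^{\ln\Lambda/\Delta}$.

*Lower bound.* Now let $M=\lfloor\vartheta\ln C/\Delta\rfloor$, so that

$$
\Lambda^M\ge\Lambda^{-1}C^{\,\vartheta R^*/(R-R^*)}. \tag{19}
$$

If $M=0$, the claim follows from (19) and $\Phi\ge1$. Otherwise put

$$
\tilde\Lambda=\Lambda C^{1/M},\qquad q=\tilde\Lambda\rho^R .
$$

Then $\ln q=M^{-1}\ln C-\Delta\ge(1-\vartheta)M^{-1}\ln C>0$.

We construct a plant that grows at the faster rate $\tilde\Lambda$ on the levels that the controller has uncovered most recently. Fix $T>M$ and $r=\lfloor RT\rfloor$. The state space consists of $T+1$ copies of $\mathbb R^{r+1}$, with basis $\mathbf e_{t,j}$ for $0\le t\le T$ and $0\le j\le r$. Let $\bar B=I_{T+1}\otimes B_\circ$. Let $\bar A\mathbf e_{T,j}=0$ and, for $t<T$,

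$$
\bar A\mathbf e_{t,j}=\begin{cases}\tilde\Lambda\,\mathbf e_{t+1,j}&\text{if }R(t-M)<j\le Rt,\\ \Lambda\,\mathbf e_{t+1,j}&\text{otherwise.}\end{cases}
$$

For fixed $j$, the first case occurs for at most $M$ values of $t$. Hence $\|\bar A^i\|\le(\tilde\Lambda/\Lambda)^M\Lambda^i=C\Lambda^i$, and (7) holds with $\omega=0$. We obtain a chain by taking $\bar x_0=\mathbf e_{0,0}$, $E_i=\operatorname{span}\{\mathbf e_{t,j}:j\le i\}$ and $F_i=\operatorname{span}\{\mathbf e_{t,j}:j<i\}$.

Consider an $R$-admissible trajectory, and let $\zeta_t\in\mathbb R^{r+1}$ be the component of $\bar x_t$ in copy $t$. By induction, $\zeta_t$ is supported on the levels $j\le Rt$. By (17), the input does not affect $\phi^\top\zeta_{t+1}$ for $t<T$. Therefore

$$
\phi^\top\zeta_{t+1}=\tilde\Lambda\,\phi^\top\zeta_t-(\tilde\Lambda-\Lambda)\,\psi_t,\qquad \psi_t=\sum_{0\le j\le R(t-M)}\rho^{-j}\zeta_{t,j},
$$

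where $\psi_t=0$ for $t<M$. Divide by $\tilde\Lambda^{t+1}$ and sum over $t<T$. Since $\phi^\top\zeta_0=1$,

$$
1=\tilde\Lambda^{-T}\phi^\top\zeta_T+(1-C^{-1/M})\sum_{t=M}^{T-1}\tilde\Lambda^{-t}\psi_t .
$$

The Cauchy–Schwarz inequality and (17) now give

$$
\sqrt{1-\rho^2}\le q^{-T}\|\bar x_T\|+(1-C^{-1/M})\,\rho^{RM}\sum_{t=M}^{T-1}q^{-t}\|\bar x_t\| .
$$

Apply Lemma 2 with these weights, and note that $\rho^{RM}q^{-M}=1/(C\Lambda^M)$. Every controller with a finite overshoot $\Phi'$ must satisfy

$$
\tfrac12\sqrt{1-\rho^2}\le\Phi'\left(q^{-T}+\frac{1-C^{-1/M}}{(1-q^{-1})\,C\Lambda^M}\right)
$$

for all $T>M$. By concavity of $s\mapsto1-e^{-s}$, we have $1-q^{-1}\ge(1-\vartheta)(1-C^{-1/M})$. Letting $T\to\infty$ gives

$$
\Phi'\ge\tfrac12(1-\vartheta)\sqrt{1-\rho^2}\,C\Lambda^M ,
$$

and (19) completes the proof. ∎

Thus the logarithm of the overshoot of block TDO has the optimal order. The upper bound also shows that a moderate margin removes the exponential penalty: for $R\ge2R^*$, the overshoot is bounded by a polynomial in $C$ and $\kappa$ when $\Lambda$ is fixed and $\kappa$ is bounded away from one.

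## 9 An Example

Consider $x_{k+1}=\Lambda x_k+Bu_k$ with $\Lambda=e^{at_s}$, where $t_s$ is the sampling period and $a>0$ is the continuous time growth rate. Let the squared singular values of $B$ range over $\mathcal J$, and take $\omega=0$. In singular coordinates each mode is $x_{k+1}=\Lambda x_k+\sqrt h\,u_k$. Equation (6) reduces to $h\nu=\Lambda x$ and $u=-\sqrt h\,\nu$.

The conventional scheme of [2] runs $\ell$ Chebyshev steps at each sample, starting from the previous estimate. This gives

$$
x_{k+1}=P_\ell(h)\big((\Lambda+1)x_k-\Lambda x_{k-1}\big).
$$

By the Jury test, this recursion is asymptotically stable exactly when $-1/(2\Lambda+1)<P_\ell(h)<1/\Lambda$. Stability for all $h\in\mathcal J$ is therefore equivalent to

$$
\ell>\frac{\operatorname{arccosh}(2\Lambda+1)}{\ln(1/\rho)} .
$$

The ratio of this budget to $R^*$ is unbounded as $t_s\to0$. For $a=5\ \mathrm s^{-1}$ and $\kappa=10^4$, the formulas give the following values.

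| $t_s$ | Conventional $\ell$ | $R^*$ | Conventional, per second | $R^*$, per second |
|---|---|---|---|---|
| 40 ms | 96 | 10.0 | 2,400 | 250 |
| 1 ms | 89 | 0.25 | 89,000 | 250 |

For block TDO with $z^0=0$, the shifted multiplier warmstart is zero, and $y_{j+1}=\Lambda^MP_{K-1}(h)y_j$ for $j\ge1$. All modes are stable exactly when

$$
\cosh\big((K-1)\ln(1/\rho)\big)>\Lambda^M .
$$

At $t_s=40$ ms this holds for $R=20$ with $M=4$, and for $R=12$ with $M=18$. If $\Lambda\rho^R\ge1$, the mode $h=1/\kappa$ is unstable for every $M$. The rate condition in Theorem 1 therefore cannot be relaxed, even for a scalar plant.

## 10 Conclusions

We determined the iteration rate at which stabilization by matrix-free first order controllers becomes possible. It is the logarithmic growth rate of the plant divided by the logarithmic convergence rate of the best optimizer. The same ratio is sufficient for constrained nonlinear plants with general linearly convergent optimizers, and approaching it forces an overshoot that is exponential in the inverse of the margin.

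The lower bounds are worst case statements over a class of plants, and they do not apply to controllers that form and factor the full Jacobian. Open questions include the exact base of the exponential in Theorem 4, the order of the overshoot when $C=1$, and the minimum total number of model evaluations per sample.
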